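\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Velocity Profile of a Driven Flux Line at Long Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a flux line, and more generally an elastic interface, driven by a force that varies across the sample. For every smooth force and in every dimension, we prove that a limiting velocity profile exists and give a variational formula for it. For a line, and for periodic interfaces of dimension up to seven, the profile is a step function. For the London surface current, the velocity discontinuity reported by Denniston and Tang is a transient. We derive its equation of motion in a thick slab and show that its lifetime is exponential in the thickness.
\end{abstract}
\maketitle

An elastic line that is driven unevenly need not move as a whole. Tang, Feng, and Golubovic \cite{TFG} represented the surface current acting on a flux line by a boundary condition, and found that steady motion ends at a critical drive. Denniston and Tang \cite{DT} spread the current over the penetration depth $\lambda$. From matched expansions and simulations they concluded that steady motion is lost at a drive $f^*$, and that beyond it the velocity is piecewise constant, with a jump at an apparently fixed position. It is now known, however, that a line driven by a strictly positive force always has a steady state \cite{ChenNamah,CN}. Kuzovlev \cite{Kuz} estimated that for the London current this state is stretched by an amount exponential in the slab thickness $L$. These results do not describe the observed jump.

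For other forces, and for interfaces of higher dimension, steady motion can really fail \cite{CM}. What is known there concerns the extreme speeds. Cesaroni and Novaga \cite{CN} obtained the speed of the fastest part of the interface from a variational problem (see also \cite{CMN}). Gao and Kim \cite{GK} showed, for positive forces, that the fastest and the slowest parts both have definite speeds. To our knowledge it has not been shown that the remaining points have a limiting velocity at all.

In this paper we determine the whole velocity profile. We first treat the London current in a thick slab, where we locate the kink in the steady speed (A) and derive the law by which the discontinuity moves and heals (B). We then allow an arbitrary force. We prove that the limiting profile exists in every dimension and identify it (C), and we show that it is piecewise constant (D).

Let us begin with the equation. The line has shape $y(x,t)$, tension $\sigma$ and damping coefficient $\gamma$. We measure length in units of $\lambda$ and time in units of $\gamma\lambda^2/\sigma$, and put $\ell=L/2\lambda$. The model of Ref.~\cite{DT} is then
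\begin{equation}
y_t=\frac{y_{xx}}{1+y_x^2}+g(x)\sqrt{1+y_x^2},\qquad y_x(\pm\ell,t)=0,
\label{line}
\end{equation}
with $g=2fe^{-\ell}\cosh x$. Here $f>0$ is the Lorentz force on one surface layer in units of $\sigma$. By symmetry we work on $[0,\ell]$, where $0\le g'\le g$ and $f\le g(\ell)\le2f$. With $y_x=\tan\theta$, the velocity $V=y_t$ is
\begin{equation}
V=\theta_x+g\sec\theta .
\label{V}
\end{equation}

We need some properties of the steady state $y=\psi(x)+vt$, normalized by $\psi(\ell)=0$. Solve $\theta'=k-g\sec\theta$ with $\theta(0)=0$. The solution increases with $k$, and it cannot reach $\pi/2$ because $g>0$. At a critical point with $x>0$ we have $\theta''=-g'\sec\theta<0$. The solution is nonnegative on $[0,\ell]$ for $k=g(\ell)$, but not for $k=g(0)$. Let $v$ be the least $k$ for which it is nonnegative. Then $\theta(\ell)=0$, since otherwise $k$ could be lowered, and we have the steady state.

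Its angle obeys $\theta\le vx$ and has a single maximum $x_m$, beyond which $\cos\theta\le g/v$. Moreover, for $0<m<v$,
\begin{equation}
\cos\theta\le g/m\qquad\text{for }x\ge\frac{\pi}{2(v-m)} .
\label{steep}
\end{equation}
Indeed, $g\sec\theta$ increases wherever it is below $v$, and as long as it is below $m$ we have $\theta\ge(v-m)x$. In terms of $w=\sin\theta$ and the depth $\eta=\ell-x$,
\begin{equation}
w(\eta)=\int_0^\eta\left(g-v\cos\theta\right)d\eta' .
\label{w}
\end{equation}

{\bf (A)} {\it Let $\ell\to\infty$. If $f>1$ is fixed, $v$ tends to the unique $v_i>0$ for which the problem
\begin{equation}
w_\eta=fe^{-\eta}-v_i\sqrt{1-w^2},\qquad w(0)=0,\quad w(\infty)=1,\quad 0\le w\le1
\label{inner}
\end{equation}
has a solution. If $f=1+b/\ell$ with $b$ fixed, then $\ell v\to\max\{\pi/2,\ b/(1+\pi/2)\}$.}

For fixed $f>1$, Eq.~(\ref{w}) and $w<1$ give $v\ge[f(1-e^{-\eta})-1]/\eta$, so $v$ stays away from zero. Also $v\le2f$. By Eq.~(\ref{steep}), every limit point of $(v,w)$ solves Eq.~(\ref{inner}). Any solution of that problem has $w<1$ at finite $\eta$ and satisfies
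\[
f-1=v_i\int_0^\infty\sqrt{1-w^2}\,d\eta ,
\]
a relation noted in Ref.~\cite{Kuz}. A larger speed gives a smaller $w$, and hence a larger right-hand side. So $v_i$ is unique.

For $f=1+b/\ell$, let $\beta\in[0,\infty]$ be a limit point of $\ell v$, and put $\eta_1=3\ln\ell$. Then
\begin{equation}
w(\eta_1)=1+\frac b\ell-v\int_0^{\eta_1}\cos\theta\,d\eta+O(\ell^{-3}).
\label{match}
\end{equation}
If $\beta>\pi/2$, Eq.~(\ref{steep}) with $m$ a small fixed fraction of $v$ gives $w(\eta_1)=1-O(\ell^{-4})$. The integral is bounded below because $w\le2f\eta$, so $v=O(1/\ell)$. Thus $\beta$ is finite in all cases.

It follows that $w=1-e^{-\eta}+O(\ell^{-1}\ln\ell)$ on $[0,\eta_1]$, and the integral in Eq.~(\ref{match}) tends to
\[
\int_0^\infty\sqrt{2e^{-\eta}-e^{-2\eta}}\,d\eta=1+\pi/2 .
\]
Since $w<1$, we get $\beta\ge b/(1+\pi/2)$, with equality if $\beta>\pi/2$. Finally $\theta\to\pi/2$ at $\eta_1$ while $\theta\le v\ell$, so $\beta\ge\pi/2$. This proves (A).

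The limiting ``$I$--$V$'' curve therefore has a kink at $b=(\pi/2)(1+\pi/2)$, that is, at
\begin{equation}
f^*=1+\frac\lambda L\left(\pi+\frac{\pi^2}2\right).
\label{fstar}
\end{equation}
Reference~\cite{DT} prints $\pi^2/4$ in place of $\pi^2/2$, although its matching condition also leads to Eq.~(\ref{fstar}).

We now turn to the motion above the kink.

{\bf (B)} {\it Fix $f>1$ and $\delta>0$, and let $y(x,0)=0$. Define $a(t)$ by
\begin{equation}
\dot a=-g(a)\left(1-\frac{\pi}{2v_ia}\right),\qquad a(0)=\ell .
\label{law}
\end{equation}
As $\ell\to\infty$, uniformly in $x$ and in $t\ge\ell^4$,
\begin{equation}
V(x,t)=[1+o(1)]\times
\begin{cases}
\pi/2a(t), & |x|\le a(t)-\delta,\\
v_i, & |x|\ge a(t)+\delta .
\end{cases}
\label{profile}
\end{equation}}

We start from the maximum principle. The slope $p=y_x$ solves the $x$ derivative of Eq.~(\ref{line}) on $[0,\ell]$ and vanishes at both ends. For this problem $0$ is a subsolution and $\psi'$ is a stationary solution. Hence $0\le p\le\psi'$ and $V_x=p_t\ge0$.

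The velocity solves a linear parabolic equation with no zeroth order term and with $V_x=0$ at the ends. Its minimum $V_0(t)=V(0,t)$ is therefore nondecreasing, its maximum $V(\ell,t)$ is nonincreasing, and $0<V\le2f$. From $p\le\psi'$ we also get $V_0\le v$. Writing $Y(t)=y(0,t)$ and integrating Eq.~(\ref{V}), we have
\begin{equation}
\int_0^xV\,dx'\le\frac\pi2+g(x)\left[x+y(x,t)-Y(t)\right].
\label{balance}
\end{equation}

Until further notice let $\ell^4\le t\le\tau e^\ell$ with $\tau$ fixed, and take $\delta$ small. The letters $C$ and $\kappa$ denote positive constants, large and small respectively, that depend only on $f$, $\tau$ and $\delta$.

Take the steady state of a slab of fixed half-width $\ell_0<\ell$, place it at the surface, and continue it inward as a constant. At equal depth the thinner slab has the larger force, and beyond depth $\ell_0$ our force is smaller than its speed $v(\ell_0)$. This is therefore a supersolution, and $y\le v(\ell_0)t+{\rm const}$, where the constant does not depend on $\ell$. Since $\ell_0$ is arbitrary, (A) and the concavity of $y(\ell,\cdot)$ give
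\begin{equation}
y(\ell,s)\le vs+o(t)\quad(0\le s\le t),\qquad V(\ell,t)\le v+o(1).
\label{surface}
\end{equation}

Next let $T(x)=\int_x^\ell dx'/g$. From the form of $g$,
\begin{equation}
gT\le2,\qquad 1/g\le e(1+T).
\label{T}
\end{equation}
The first inequality says that $(\ln T)'\le-1/2$. In the steady state $\psi'\le\sec\theta=(v-\theta')/g$, and we integrate this from $x$ to $\ell$, as in Ref.~\cite{Kuz}. The term $-\theta'/g$ is positive only beyond $x_m$, where $\pi/2-\theta\le\pi g/2v$. Integration by parts bounds its contribution by $C\ell$. Hence
\begin{equation}
y(x,t)\ge\psi(x)+vt\ge v[t-T(x)]-C\ell .
\label{lower}
\end{equation}

Define the delay $S$ of the center, and a position $X$, by
\[
S(t)=t-Y(t)/v=T(X(t)).
\]
We have $0\le vS\le-\psi(0)$. The bound on $\psi(\pi/4v)$ in Eq.~(\ref{lower}), together with $\theta\le vx$, then shows that $X$ is well defined and that $X\ge\pi/8v$ for large $\ell$.

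We claim that $S\ge\kappa t$. If $V_0(t)\le v/2$, then $S\ge t/2$. Otherwise Eq.~(\ref{balance}) at $x=2\pi/v$ gives $y(\ell,t)-Y\ge\kappa e^\ell$, and the claim follows from Eq.~(\ref{surface}). By Eq.~(\ref{T}), we conclude that
\begin{equation}
g(X)\le C/t,\qquad T(X-\delta)\ge S+\kappa t,\qquad T(X+\delta)\le S-\kappa t .
\label{gap}
\end{equation}

To bound $y$ from above, fix $\epsilon\in(0,1)$, take $x_0\in[0,\ell)$, and put
\[
h=t^{2/3},\qquad s=\max\left\{0,\ t-\frac{T(x_0)}{1+\epsilon}\right\},\qquad z=\max\{y(\ell,s),Y(t)\}+2h .
\]
We show that $y(x_0,t)<z$ for large $\ell$. For $s\le t'\le t$ define $q(t')$ by $T(q)=(1+\epsilon)(t'-s)$. Then $\dot q=-(1+\epsilon)g(q)$, $q\ge x_0$, and $1/g(q)\le Ct$. The function
\[
F(x,t')=x+\ell\,[y(x,t')-z]^2/h^2-q(t')
\]
is positive at $t'=s$ and at both ends of $[0,\ell]$. At a first zero we would have $x\le q$, $|y-z|\le h$, $F_x=0$, $F_{xx}\ge0$ and $F_{t'}\le0$. The last three conditions give
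\[
\frac1p\le\frac{2\ell}h,\qquad \frac{y_{xx}}p\le\frac{2\ell p^2}{h^2},\qquad -\dot q\le\frac Vp .
\]
Equation (\ref{line}) then gives $(1+\epsilon)g(q)\le2\ell/h^2+g(q)(1+2\ell/h)$. This means $\epsilon\le C\ell t^{-1/3}$, which is false for large $\ell$. So $F>0$ throughout. At time $t$ the line therefore does not reach the height $z$ on $[0,q(t)]$, as claimed.

If $s>0$, then $s\le t-T(x_0)+\epsilon t$. Taking $\epsilon$ small and using Eqs.~(\ref{surface}), (\ref{lower}) and (\ref{gap}), we obtain
\begin{align}
y(x,t)&=\max\{Y,\ v[t-T(x)]\}+o(t) &&(0\le x\le\ell),\label{shape}\\
y(x,t)&\le Y+2t^{2/3} &&(0\le x\le X-\delta).\label{flat}
\end{align}

These estimates determine the velocity. Equations (\ref{balance}), (\ref{gap}) and (\ref{flat}) give
\begin{equation}
\int_0^{X-\delta}V\,dx\le\frac\pi2+o(1/\ell).
\label{upperV}
\end{equation}
For the opposite bound we use the force-free solution $\Gamma(x)+kt'$, where $\Gamma=k^{-1}\ln\sec kx$ and $k=\pi/[2(X+2\delta)]$. At $x_1=X+\delta$ we have $\Gamma(x_1)=O(\ell\ln\ell)$, whereas $y(x_1,t)-Y(t)\ge\kappa t$. Since $0<V\le2f$, the lag $y(x_1,\cdot)-Y$ exceeds $\Gamma(x_1)$ on an interval $[t_0,t]$ of length $\kappa t$. During this time the minimum of $y-\Gamma-kt'$ over $|x|\le x_1$ is interior, and so it cannot decrease. Thus $Y(t)-Y(t_0)\ge k(t-t_0)-\Gamma(x_1)$, and $V_0(t)\ge k-o(\ell^{-2})$. Combining this with Eq.~(\ref{upperV}), for arbitrary $\delta$, we find
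\begin{equation}
\pi/2V_0=X+o(1).
\label{center}
\end{equation}

Now use Eq.~(\ref{upperV}) with $\delta'<\delta$. As $V$ increases with $x$, every $x\le X-\delta$ satisfies
\[
(\delta-\delta')[V(x,t)-V_0]\le V_0[\delta'+o(1)] .
\]
Letting $\delta'\to0$ gives $V=V_0[1+o(1)]$ there.

On the other side of $X$, Eq.~(\ref{shape}) shows that $\theta=\pi/2-o(1)$ at some $x_2\in[X+\delta,X+2\delta]$. Hence
\[
(x_2-X)V(x_2,t)\ge\int_X^{x_2}V\,dx\ge\int_X^{x_2}gy_x\,dx-o(1)=v(x_2-X)-o(1).
\]
The last step uses Eq.~(\ref{shape}), integration by parts, and $g'\le g\le C/t$. With Eq.~(\ref{surface}), we get $V=v+o(1)$ for $x\ge X+2\delta$.

It remains to identify $X$. By Eqs.~(\ref{center}) and (\ref{law}),
\[
\dot S=1-\frac{\pi}{2v_iX}+o(1),\qquad \frac d{dt}T(a)=1-\frac{\pi}{2v_ia}.
\]
Since $T$ is decreasing, $|S-T(a)|$ grows at a rate $o(1)$. At $t=\ell^4$ both $X$ and $a$ exceed $\ell-C\ln\ell$, by Eq.~(\ref{T}). Monotonicity of $V_0$ and $a$ then shows that $S$ and $T(a)$ both equal $t[1-o(1)]$ at that time. So $S-T(a)=o(t)=o(S)$, and $X=a+o(1)$ by Eq.~(\ref{T}). This gives Eq.~(\ref{profile}) for $t\le\tau e^\ell$.

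For later times, $V$ lies between $V_0(\tau e^\ell)$ and $v+o(1)$. Also $a(\tau e^\ell)\to\pi/2v_i$ as $\tau\to\infty$, uniformly in large $\ell$. Taking $\tau$ large completes the proof of (B).

We see that the center moves at the speed of a cup of half-width $a$, as proposed in Ref.~\cite{DT}, but that $a$ is not fixed. For $\ell^4\le t\ll e^\ell$, Eq.~(\ref{law}) gives
\[
a(t)=\ell-\ln(ft)+o(1).
\]
The jump $v_i-\pi/2a$ closes on the time scale $e^{L/2\lambda}$. At the position $x\approx40.5$ reported in Ref.~\cite{DT} for $\ell=50$, the force $g$ is of order $10^{-4}$, which would explain why the jump appeared to be at rest.

We now ask which forces produce a permanent discontinuity, and what the profile is then. The argument works in any dimension $n$. Let $\Omega$ be a flat torus, or a bounded smooth domain with $y$ having zero normal derivative at the boundary. Let $g$ be any smooth function on $\overline\Omega$, of either sign, and let $y$ be a smooth solution for $t\ge0$ of
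\begin{equation}
\frac{y_t}W={\rm div}\,\frac{\nabla y}W+g(x),\qquad W=\sqrt{1+|\nabla y|^2}.
\label{flow}
\end{equation}
On a torus, and by reflection in the slab, Lipschitz initial data give such a solution after a shift of the time origin \cite{CN}. The maximum principle gives $|y|\le\max|y(\cdot,0)|+t\max|g|$. From now on we identify sets that differ by a null set.

For $c>0$ and bounded $\Psi\ge0$ we use the functional of Ref.~\cite{CN}, which derives from the exponentially weighted energies of Muratov \cite{Mur}:
\begin{equation}
G_c(\Psi)=\int_\Omega\sqrt{c^2\Psi^2+|\nabla\Psi|^2}\,dx+|D^s\Psi|(\Omega)-\int_\Omega g\Psi\,dx .
\end{equation}
Here $\nabla\Psi$ and $D^s\Psi$ are the absolutely continuous and singular parts of the derivative $D\Psi$, and $G_c=\infty$ unless $\Psi$ has bounded variation \cite{AFP}. The functional is homogeneous of degree one and lower semicontinuous in $L^1$, and it attains its minimum between any two bounded ordered obstacles. It also satisfies
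\begin{equation}
G_c(\max\{\Psi,\Phi\})+G_c(\min\{\Psi,\Phi\})\le G_c(\Psi)+G_c(\Phi).
\label{sub}
\end{equation}
This is an equality for smooth functions, and follows in general by approximation.

Call a set $B$ {\it $c$-saturated} if
\[
G_c(\Psi1_B)\le G_c(\Psi)\qquad\text{for all bounded }\Psi\ge0 .
\]
By Eq.~(\ref{sub}) and homogeneity, this holds if and only if $1_B$ minimizes $G_c$ among functions with $1_B\le\Psi\le1$.

{\bf (C)} {\it The limit $u(x)=\lim_{t\to\infty}y(x,t)/t$ exists for almost every $x$ and does not depend on the initial data. For every $c>0$, the set $\{u>c\}$ is the smallest $c$-saturated set, and $\{u<-c\}$ is the smallest $c$-saturated set for the force $-g$.}

The empty set is saturated exactly when $G_c\ge0$, so (C) contains the formula of Ref.~\cite{CN} for the fastest speed.

The proof rests on a comparison between the flow and time-independent functions $\Psi$ of bounded variation. Put $U=e^{c(y-ct)}$. The following statements hold on any time interval.

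(i) If $G_c(\Psi)\le G_c(\min\{\Psi,U\})$ at all times, and $\Psi\le U$ initially, then $\Psi\le U$ at all times.

(ii) If $\Psi\ge1$, $G_c(\Psi)\le G_c(\max\{\Psi,U\})$ at all times, and $\Psi\ge U$ initially, then $\Psi\ge U$ at all times.

To see this, note that $(1,\nabla y)/W$ is a unit vector. Integration by parts and Eq.~(\ref{flow}) therefore give
\[
G_c(\Phi)\ge\int\Phi\,\frac{c-y_t}W\,dx
\]
for all $\Phi\ge0$, with equality for $\Phi=U$. In case (i), Eq.~(\ref{sub}) gives $G_c(\max\{\Psi,U\})\le G_c(U)$. With $r=\Psi/U$, it follows that
\[
\int_{\{r>1\}}(r-1)(c-y_t)\frac UW\,dx\le0 .
\]
Let $R=r-1-\ln r$ where $r>1$, and $R=0$ elsewhere. Then $R_t=c(r-1)(c-y_t)$ on $\{r>1\}$, so
\[
\frac d{dt}\int R\,\frac UW\,dx\le\int R\,\partial_t\frac UW\,dx .
\]
Since $\partial_t\ln(U/W)$ is bounded on finite time intervals, Gronwall's inequality shows that $R$ remains zero. Case (ii) is the same, with $\{r<1\}$ in place of $\{r>1\}$.

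Let $\underline u$ and $\overline u$ be the lower and upper limits of $y/t$. We first show that {\it $A=\{\underline u>c\}$ is $c$-saturated whenever $\{\underline u=c\}$ is null}. This excludes only countably many $c$.

The sets $K_j=\{x:y(x,t)\ge ct\text{ for all }t\ge j\}$ increase to $A$. Let $\Psi_j$ minimize $G_c$ subject to $1_{K_j}\le\Psi\le1$, and choose $\epsilon\in(0,1]$ with $\epsilon\le U(\cdot,j)$. For $t\ge j$ the function $\min\{\Psi_j,U/\epsilon\}$ satisfies the same constraint. So (i) applies to $\epsilon\Psi_j$, and gives $U\ge\epsilon\Psi_j$ for all $t\ge j$. Thus $\underline u\ge c$ wherever $\Psi_j>0$, and hence $1_{K_j}\le\Psi_j\le1_A$. It follows that $\Psi_j\to1_A$ in $L^1$. Every $\Phi$ with $1_A\le\Phi\le1$ competes with each $\Psi_j$, so
\[
G_c(1_A)\le\liminf_jG_c(\Psi_j)\le G_c(\Phi),
\]
as required.

Next we show that {\it $\overline u\le c$ almost everywhere outside any $c$-saturated set $B$}. Fix $k>c$, and subtract a constant so that $y(\cdot,0)\le0$. For an integer $N\ge1$, put $M=\exp(kN\max|g|)$, and let $\Psi$ minimize $G_k$ subject to $1\le\Psi\le M$. Statement (ii), with $k$ in place of $c$, gives
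\begin{equation}
e^{k(y-kt)}\le\Psi\qquad(0\le t\le N).
\label{barrier}
\end{equation}
We estimate $\Psi$ outside $B$ by using two competitors. Write $Q=\sqrt{k^2+|\nabla\Psi|^2/\Psi^2}$, and let $C$ now denote constants independent of $N$.

The first competitor is $\max\{\Psi1_B,1\}$. With Eq.~(\ref{sub}) it gives
\[
G_k(\Psi)-G_k(\Psi1_B)\le G_k(1)-G_k(1_B)\le C .
\]
The same difference with $c$ in place of $k$ is nonnegative, because $B$ is $c$-saturated. We subtract it and use $\nabla(\Psi1_B)=1_B\nabla\Psi$ almost everywhere. The result is
\[
C\ge\int_{\Omega\setminus B}\Psi\left(Q-\sqrt{Q^2-k^2+c^2}\right)dx\ge\frac{k^2-c^2}2\int_{\Omega\setminus B}\frac\Psi Q\,dx .
\]

The second competitor is $\Psi-\epsilon\ln\Psi$. It lies between $1$ and $\Psi$, its singular variation is no larger than that of $\Psi$, and its gradient is $(1-\epsilon/\Psi)\nabla\Psi$. Letting $\epsilon\to0$ in the minimality of $\Psi$ gives
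\[
\int\left(Q-k^2/Q\right)dx\le\int g\ln\Psi\,dx .
\]
Since $Q\ge k$ and $\ln\Psi\le CN$, we have $\int Q\,dx\le CN$.

The Cauchy--Schwarz inequality now gives $\int_{\Omega\setminus B}\Psi^{1/2}dx\le C\sqrt N$. By Eq.~(\ref{barrier}), the series
\[
\sum_NN^{-2}\sup_{t\le N}e^{k(y-kt)/2}
\]
is integrable over $\Omega\setminus B$, and so is finite almost everywhere there. Thus $\overline u\le k$ outside $B$, and we let $k\to c$.

Together the two steps show that $\{\overline u>c\}=\{\underline u>c\}$ for all but countably many $c>0$, and that this set is the smallest $c$-saturated set. The symmetry $(y,g)\to(-y,-g)$ gives the corresponding statement for negative levels. Hence $\overline u=\underline u$ almost everywhere.

For an exceptional $c$, take nonexceptional $c_j$ decreasing to $c$. Then
\[
G_c(\Psi1_{\{u>c\}})\le\liminf_jG_{c_j}(\Psi1_{\{u>c_j\}})\le\lim_jG_{c_j}(\Psi)=G_c(\Psi).
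\]
So $\{u>c\}$ is saturated for every $c>0$, and it is the smallest such set by the second step. This proves (C).

The formula in (C) appears to allow a profile that varies continuously. We now rule this out.

{\bf (D)} {\it Let $\Omega$ be an interval, or a torus of dimension $n\le7$. For each $c_0>0$, the profile $u$ takes only finitely many values with $|u|>c_0$. For $c>0$, the boundary of $\{u>c\}$ in $\Omega$ is a smooth stable hypersurface of mean curvature $g$. In particular, the velocity of a line can jump only at a zero of the force.}

By symmetry we consider positive values. Let $B=\{u>c\}$ with $c_0\le c\le\max|g|$. Let $P$ be the perimeter in $\Omega$, and put $E(A)=P(A)-\int_Ag$, so that $G_c(1_A)=E(A)+c|A|$.

We first show that $B$ minimizes $E$ among its subsets. Let $A\subset B$ be such a minimizer. If $1_A\le\Psi\le1$ and $\Phi=\Psi1_B$, then $\nabla\Phi=0$ almost everywhere on $A$. The coarea formula gives
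\[
G_c(\Psi)\ge G_c(\Phi)\ge c|A|+\int_0^1E(\{\Phi>s\})\,ds\ge G_c(1_A).
\]
So $A$ is saturated, and $A=B$ by (C).

Saturation of $B$ also gives $E(A)\ge E(B)-c|A\setminus B|$ for $A\supset B$. Since $P(A\cup B)+P(A\cap B)\le P(A)+P(B)$, every set $A$ satisfies
\[
P(B)\le P(A)+\Lambda|A\triangle B|,\qquad\Lambda=2\max|g| .
\]
On a torus with $n\le7$, sets with this property have $C^{1,\alpha}$ boundaries. Along an $L^1$ convergent sequence of them, the boundaries converge as $C^{1,\alpha}$ graphs \cite{Tam,Maggi}. On an interval, the boundary points are at least $1/\Lambda$ from each other and from the ends.

Write $B$ locally as the region below a graph. Let $B^s$ be obtained by raising the graph by $s\chi$, where $\chi\ge0$ is smooth with compact support, and put $\Psi=\epsilon^{-1}\int_0^\epsilon1_{B^s}ds$. In the layer where $0<\Psi<1$ we have $|\nabla\Psi|\ge1/(\epsilon\chi)$. The square root in $G_c$ therefore exceeds $|\nabla\Psi|$ by $O(\epsilon)$ there, on a volume $O(\epsilon)$. Hence
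\[
0\le G_c(\Psi)-G_c(1_B)=\frac1\epsilon\int_0^\epsilon[E(B^s)-E(B)]\,ds+O(\epsilon^2).
\]
So $dE(B^s)/ds\ge0$ at $s=0$, and minimality among subsets gives the opposite inequality. The mean curvature of $\Sigma=\partial B$ thus equals $g$. By Schauder theory $\Sigma$ is smooth, and the convergence of boundaries above is smooth as well.

Let $\nu$ be the outer normal and ${\rm II}$ the second fundamental form of $\Sigma$. On each component, the second variation of $E$ has a positive first eigenfunction $\varphi$. An inward displacement by $\varphi$ cannot lower $E$, so the eigenvalue is nonnegative. Thus $\Sigma$ is stable, and
\begin{equation}
\Delta_\Sigma\varphi+\left(|{\rm II}|^2+\partial_\nu g\right)\varphi\le0 .
\label{stable}
\end{equation}

We use $\varphi$ to show that a further plateau cannot be thin. Let $d$ be the signed distance to $\Sigma$, positive outside $B$. Extend $Z=\nabla_\Sigma\ln\varphi$ as a constant vector along normals (for $n=1$, $Z=0$). With $\mu=c_0/2$, put
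\[
\zeta=-\left[1-\tfrac12(|Z|^2+\mu^2)d^2\right]\nabla d+d\,Z .
\]
Then $|\zeta|^2=1-\mu^2d^2+O(d^4)$. Near $\Sigma$ we have
\[
\Delta d-g=-(|{\rm II}|^2+\partial_\nu g)\,d+O(d^2),\qquad{\rm div}\,Z=\frac{\Delta_\Sigma\varphi}\varphi-|Z|^2+O(d).
\]
By Eq.~(\ref{stable}), ${\rm div}\,\zeta+g\le\mu^2d+O(d^2)$ for $d>0$. So there is $d_0>0$ such that
\begin{equation}
{\rm div}\,\zeta+g\le c_0\sqrt{1-|\zeta|^2}\qquad(0<d<d_0).
\label{calib}
\end{equation}
We cut $\zeta$ off outside $|d|\le d_0$, keeping $|\zeta|\le1$ and with $\zeta=0$ on $\partial\Omega$. Along a smoothly convergent sequence of boundaries, $d_0$ can be taken uniform, because the Harnack and Schauder estimates bound $Z$ and its derivatives.

Suppose that $B'=\{u>c'\}$, with $c_0\le c'<c$, lies in $\{d<d_0\}$. Let $1_B\le\Psi\le1$ and $\Phi=\Psi1_{B'}$. Then
\[
G_{c'}(\Phi)\ge c'|B|+c'\int_{\Omega\setminus B}\Phi\sqrt{1-|\zeta|^2}\,dx-\int\Phi\,({\rm div}\,\zeta+g)\,dx .
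\]
Equality holds for $\Phi=1_B$, since $\zeta=-\nu$ on $\Sigma$. Saturation of $B'$ and Eq.~(\ref{calib}) therefore give
\[
G_{c'}(\Psi)\ge G_{c'}(\Phi)\ge G_{c'}(1_B).
\]
So $B$ is $c'$-saturated, and $B'=B$ by (C).

If infinitely many of the nested sets $\{u>c\}$, $c\ge c_0$, were distinct, we could choose a strictly monotone sequence of them. It converges in $L^1$, so its boundaries converge smoothly. Of two consecutive late members, the larger then lies within $d_0$ of the smaller. They must coincide, which is a contradiction. This proves (D).

The resulting stack of plateaus resembles the stacked fronts of multistable reaction-diffusion equations \cite{FM}. As an example, let a smooth force on the slab vanish for $|x|\le x_0$, and put $k=\pi/2x_0$. The solution $k^{-1}\ln\sec kx+kt$, raised by a constant, is an upper barrier, so $u\le k$ for $|x|<x_0$. If
\[
\int_{x_0}^\ell g\,dx>1+\frac{\pi(\ell-x_0)}{2x_0},
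\]
then $G_k(1_{(x_0,\ell)})<0$. The empty set is then not $k$-saturated, and $u>k$ on a set of positive measure. A strong current that is strictly confined to the surface layers thus produces a permanent discontinuity. The London current does not, because it has no zero.

In conclusion, an interface driven by any smooth force $g(x)$ has a limiting velocity profile, whose level sets are the smallest saturated sets of $G_c$. For a line, and for periodic interfaces of dimension at most seven, the profile is a step function with values that can accumulate only at zero. We have not proved the step structure in higher dimensions or in domains with curved boundaries. For the London current, the threshold of Ref.~\cite{DT} marks a kink in the steady speed of a thick slab, located by Eq.~(\ref{fstar}). For $f>1$ the discontinuity moves inward according to Eq.~(\ref{law}), and it disappears after a time of order $(\gamma\lambda^2/\sigma)\,e^{L/2\lambda}$.

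\end{document}
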